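\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[letterpaper,margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{decision}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Comp}{\operatorname{Comp}}

\title{Irreducibility of Open Shop Sequences Is coNP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A sequence for an open shop orders the operations within every job and on every machine. It is irreducible if no other sequence has a weakly smaller makespan for all processing times and a strictly smaller one for some. Whether irreducibility can be tested in polynomial time has been open since the 1990s. We show that the problem is coNP-complete for every fixed number $m\geq 21$ of machines, even when every job visits every machine. It follows that deciding whether a comparability completion of a graph is inclusion-minimal is coNP-complete, although some minimal completion can always be found in polynomial time. When the routes of the jobs are fixed, as in a job shop, irreducibility has a local characterization and can be tested in polynomial time.
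\end{abstract}

\section{Introduction}\label{sec-intro}

This paper determines how hard it is to recognize a plan for an open shop that can be improved without any knowledge of the processing times. We are given the order in which each job visits the machines and the order in which each machine serves the jobs. Together these orders form a \emph{sequence}. The durations of the operations are not given.

A planner who must commit to a sequence before the durations are known cannot hope to choose an optimal one. She can still hope to avoid a sequence that is beaten by an alternative which is never slower and sometimes faster. Sequences with no such alternative are called \emph{irreducible} \citep{BK}. For every choice of durations, some irreducible sequence is optimal, so a search for an optimum may discard all the others. Both uses of the notion lead to one question:

\begin{quote}
\emph{Can one decide in polynomial time whether a given open shop sequence is irreducible?}
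\end{quote}

\citet{BHTWa} give necessary conditions and sufficient conditions. \citet{Tau} records the question as open and answers it when the operations have a tree structure. It is the subject of \citet{And} and \citet{AD}, who leave the general case unresolved. We settle it, and obtain two further results.

\paragraph{The open shop.}
The answer is no, unless $\mathrm{P}=\mathrm{NP}$. Theorem \ref{thm-main} shows that irreducibility is coNP-complete, already with $21$ machines and with an operation for every pair of a job and a machine. The hard instances lie just beyond a standard sufficient condition. A sequence is irreducible if all its immediate precedences belong to one implication class, and in our instances they belong to at most two.

\paragraph{Minimal comparability completions.}
A comparability completion of a graph adds edges so that the graph can be oriented transitively. \citet{HMP} compute an inclusion-minimal completion in polynomial time. Corollary \ref{cor-completion} shows that checking whether a \emph{given} completion is minimal is coNP-complete.

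\paragraph{Fixed routes.}
The difficulty disappears if only the orders on the machines may be changed. Theorem \ref{thm-job} shows that a sequence which can then be improved can be improved by exchanging two consecutive operations on one machine, and it says when this is possible.

\paragraph{Organization of the paper.}
Section \ref{sec-lit} discusses earlier work, and Section \ref{sec-frame} gives the definitions. Section \ref{sec-job} treats fixed routes and Section \ref{sec-open} the open shop. Section \ref{sec-concl} lists what remains open. The proofs of the two theorems and of Proposition \ref{prop-layers} are in the appendices.

\section{Related Literature}\label{sec-lit}

\paragraph{Irreducible sequences.}
\citet{BK} introduce irreducibility and treat two machines. \citet{BHTWa,BHTWb} study it for the open shop and the job shop, enumerate irreducible sequences, and show that dominance between two given sequences can be tested in polynomial time. \citet{TW} extend dominance to sets of sequences. \citet{Tau} tests irreducibility in linear time on tree-like operation sets. The work closest to ours is that of \citet{And} and \citet{AD}, who develop reduction algorithms based on implication classes, with a polynomial test for the general case left to conjecture. Lemmas \ref{lem-dom} and \ref{lem-tie} below belong to this literature. The implication classes themselves go back to \citet{Gal}.

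\paragraph{Completions and sandwiches.}
For some graph classes, such as cographs, the minimality of a completion is easy to check \citep{LMP}. We know of no earlier classification for comparability graphs. \citet{GKS} prove that it is NP-complete to decide whether a comparability graph lies between two given graphs. Our problem does not follow from theirs. Here the upper graph is itself a solution, the question is whether there is a second one, and the lower graph is determined by the numbers of jobs and machines.

\paragraph{Techniques.}
\citet{SLCS} prove that weak core rationalizability in housing markets is NP-complete. They treat undirected edges as \emph{switches}, and exclude a combination of directions by a \emph{device} that closes a cycle alternating between switches and fixed arcs. Appendix \ref{app-layers} uses this encoding and these two terms. Our devices are paths between incomparable elements, and they have to fit into partial orders of bounded width. In Appendix \ref{app-main} we also use a job that runs against the direction of the others, as in the two-machine schedule of \citet{GS}.

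\section{The Framework}\label{sec-frame}

There are $n$ jobs and $m$ machines. An \emph{operation} is a pair $(j,k)$ of a job and a machine, and a \emph{shop} is a set of operations. The shop is \emph{complete} if it contains all $nm$ pairs. Its \emph{conflict graph} $G$ joins two operations when they share a job or a machine. For a complete shop, $G$ is the rook's graph $K_n\,\square\,K_m$.

\begin{definition}[Sequence]
A \emph{sequence} $S$ is an acyclic orientation of $G$. Its arcs are \emph{job arcs} or \emph{machine arcs}, according to what their endpoints share. The order of the operations of a job is its \emph{route}.
\end{definition}

We write $u<_S v$ if $S$ has a directed path of positive length from $u$ to $v$, and $\Comp(S)$ for the graph of the pairs that are comparable under $<_S$. A \emph{cover} is a pair $u<_S v$ with no operation strictly between. Every cover is an arc. Given processing times $\pi\geq 0$, the makespan $C_{\max}(S,\pi)$ is the largest total processing time along a directed path.

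\begin{definition}[Irreducibility]
A sequence $S'$ \emph{dominates} $S$ if $C_{\max}(S',\pi)\leq C_{\max}(S,\pi)$ for all $\pi\geq0$. It does so \emph{strictly} if the inequality is also strict for some $\pi$. A sequence is \emph{irreducible} if no sequence strictly dominates it.
\end{definition}

By continuity, these notions are unchanged if processing times must be positive. Processing times can in fact be eliminated altogether.

\begin{lemma}\label{lem-dom}
$S'$ dominates $S$ if and only if $\Comp(S')\subseteq\Comp(S)$. It does so strictly if and only if the inclusion is strict.
\end{lemma}

\begin{proof}
The makespan of a sequence is the largest weight of a clique in its comparability graph, so inclusion implies dominance. Now let $u,v$ be comparable in exactly one of two sequences. Give them time $1$ and all other operations time $0$. That sequence has makespan $2$ and the other has makespan $1$. This proves the remaining assertions.
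\end{proof}

In particular, reversing all the arcs of a sequence changes no makespan. Reversing only some of them is constrained as follows.

\begin{definition}[Implication class]
Two arcs of $S$ are \emph{tied} if they have the same tail and incomparable heads, or the same head and incomparable tails. The \emph{implication classes} of $S$ are the classes of the equivalence relation generated by ties.
\end{definition}

\begin{lemma}\label{lem-tie}
A sequence that dominates $S$ either keeps all the arcs of an implication class of $S$ or reverses them all.
\end{lemma}

\begin{proof}
Reversing exactly one of two tied arcs creates a path between two operations that are incomparable in $S$. Lemma \ref{lem-dom} excludes this.
\end{proof}

A sequence that keeps every cover of $S$ equals $S$. Hence $S$ is irreducible whenever all its covers lie in one class.

\begin{example}\label{ex}
Take the operations $a=(1,1)$, $b=(1,2)$, $c=(2,1)$ and $d=(2,2)$, with arcs $a\to b\to d$ and $a\to c\to d$. The makespan is $\pi_a+\pi_d+\max\{\pi_b,\pi_c\}$. The arcs leaving $a$ form one implication class and those entering $d$ form another. Reversing the second class gives the makespan $\max\{\pi_a,\pi_d\}+\max\{\pi_b,\pi_c\}$, so the sequence is not irreducible.
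\end{example}

\section{Irreducibility with Fixed Routes}\label{sec-job}

The improvement in Example \ref{ex} changes the route of job $2$, which a job shop does not allow. Call $S$ \emph{irreducible for its routes} if no sequence with the same job arcs strictly dominates it. Call two operations \emph{twins} if they use the same machine and every third operation is below both, above both, or incomparable with both.

\begin{theorem}\label{thm-job}
A sequence is irreducible for its routes if and only if no job arc that is a cover has an endpoint with a twin. This can be tested in polynomial time.
\end{theorem}

\begin{proof}
See Appendix \ref{app-job}.
\end{proof}

\paragraph{Sketch of proof.}
Exchanging an endpoint of such an arc with its twin turns the cover into a pair that shares neither a job nor a machine, and this pair can be made incomparable. Conversely, a cover on a machine either joins twins or is tied to a job arc. So only twins can be rearranged, and under the stated condition this gains nothing.

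\medskip
The sequence of Example \ref{ex} has no twins and is therefore irreducible for its routes.

\section{Irreducibility in the Open Shop}\label{sec-open}

When routes are free, a long stretch of a sequence can be run backwards, so that it overlaps both what preceded it and what followed it. Three parts of the sequence then compete for the same jobs. Section \ref{sec-layers} isolates this conflict as an orientation problem, Section \ref{sec-result} states the main theorem, and Section \ref{sec-cons} derives two consequences.

\subsection{Three layers}\label{sec-layers}

\begin{definition}[Three-layer instance]
There are three \emph{layers} $A$, $B$ and $C$. A \emph{three-layer instance} consists of:
\begin{itemize}
\item[i)] A list of \emph{switches}. Each switch $e$ is an edge between two different layers $L,L'$, with its own two \emph{ends} $e^L$ and $e^{L'}$. Its \emph{kind} is $AB$, $BC$ or $CA$ accordingly.
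\item[ii)] For each layer $L$, a strict partial order $\prec_L$ on the ends in $L$, such that $e^L\prec_L f^L$ only if $e$ is listed before $f$.
\item[iii)] Partitions of $\prec_A$, $\prec_B$ and $\prec_C$ into four, three and three chains, respectively.
\item[iv)] A prescribed direction, called a \emph{pin}, for some switches of kinds $AB$ and $BC$.
\end{itemize}
For an orientation $\gamma$ of the switches, let $D_\gamma$ be the digraph formed by the oriented switches and the three orders. We call $\gamma$ a \emph{solution} if it obeys the pins and, whenever $D_\gamma$ has a path of positive length from $u$ to $v$ with $u,v$ in the same layer $L$, we have $u\prec_L v$.
\end{definition}

A solution thus connects the layers without creating a new comparison inside any of them.

\begin{proposition}\label{prop-layers}
It is NP-hard to decide whether a three-layer instance has a solution.
\end{proposition}

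\begin{proof}
See Appendix \ref{app-layers}.
\end{proof}

\subsection{The main theorem}\label{sec-result}

\begin{decision}[Irreducibility$(m)$]
Instance: a sequence $S$ for a complete shop with $m$ machines. Question: is $S$ irreducible?
\end{decision}

\begin{theorem}\label{thm-main}
For every fixed $m\geq21$, Irreducibility$(m)$ is coNP-complete. This holds even for sequences whose covers lie in at most two implication classes.
\end{theorem}

\begin{proof}
See Appendix \ref{app-main}.
\end{proof}

\paragraph{Sketch of proof.}
Each chain of a three-layer instance becomes a machine and each switch becomes a job. We surround each layer with auxiliary jobs, obtaining a block whose covers lie in one implication class. The sequence $S$ runs block $A$ forwards, block $B$ backwards and block $C$ forwards. It then performs all the operations that are missing from the shop, in an order that joins the classes of $A$ and $C$.

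Up to reversal, a different sequence that dominates $S$ must therefore turn $B$ around and keep $A$ and $C$. It may not create a comparison inside a block, and a few incomparable pairs between blocks force it to obey the pins. So it yields a solution. For the converse, we use a solution to run the three blocks side by side on a common timetable, and check that every incomparable pair of $S$ remains incomparable.

\subsection{Two consequences}\label{sec-cons}

\begin{corollary}
Let $m\geq21$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm takes a sequence $S$ on $m$ machines and returns an irreducible sequence that dominates $S$.
\end{corollary}

\begin{proof}
If $S'$ is the output, then $S$ is irreducible exactly when $\Comp(S')=\Comp(S)$.
\end{proof}

A \emph{comparability completion} of a graph $G$ is a comparability graph $H\supseteq G$ on the same vertices. It is \emph{minimal} if no other comparability completion of $G$ is contained in it.

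\begin{corollary}\label{cor-completion}
It is coNP-complete to decide whether a given comparability completion of a graph $G$ is minimal, even when $G=K_n\,\square\,K_{21}$.
\end{corollary}

\begin{proof}
A smaller completion, with a transitive orientation, certifies a negative answer. For hardness, let $S$ be a sequence with conflict graph $G$. Every $\Comp(S')$ is a completion of $G$. Conversely, every completion contains some $\Comp(S')$: restrict one of its transitive orientations to $G$. By Lemma \ref{lem-dom}, $\Comp(S)$ is minimal exactly when $S$ is irreducible.
\end{proof}

\section{Conclusion}\label{sec-concl}

Whether a sequence can be improved for all processing times at once is a local question in the job shop and an NP-complete one in the open shop. Unless $\mathrm{P}=\mathrm{NP}$, the known necessary conditions and sufficient conditions for the open shop cannot be completed to a polynomial test. Since jobs and machines play symmetric roles there, the same holds for any fixed number $n\geq21$ of jobs.

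We have not tried to minimize the constant $21$, and our proof says nothing about $3\leq m\leq20$. We also leave open the complexity of recognizing the sequences that are uniquely optimal for some processing times, which \citet{Tau} calls unavoidable.

\appendix

\section{Proof of Theorem \ref{thm-job}}\label{app-job}

\begin{proof}
$(\Rightarrow)$ Suppose that the job arc $(a,u)$ is a cover and that $v$ is a twin of $u$. The case in which the tail has a twin is symmetric. Exchange $u$ and $v$ in $<_S$. The resulting order differs from $<_S$ only in the direction of the pair $u,v$, and $(a,v)$ is one of its covers. Now $a$ and $v$ share neither a job nor a machine. Deleting this cover therefore leaves a partial order that orients every edge of $G$ and keeps every job arc. By Lemma \ref{lem-dom}, the sequence it induces strictly dominates $S$.

$(\Leftarrow)$ Suppose that the condition holds, and let $S'$ dominate $S$ and have the same job arcs. Call the classes of the equivalence relation generated by twins \emph{runs}. A run lies on one machine, and each operation outside a run has the same relation to all its members. We claim that if a cover $(u,v)$ leads from a run $U$ to a different run $W$, then all of $U$ precedes all of $W$ in $S'$.

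If $(u,v)$ is a job arc, then $U=\{u\}$ and $W=\{v\}$ by assumption, and the claim holds. Otherwise $u$ and $v$ share a machine but are not twins. Then some $c$ is above $u$ and incomparable with $v$, or below $v$ and incomparable with $u$. By symmetry, assume the former. Choose a cover $(u,c')$ with $c'\leq_S c$. We have $c'\neq v$, so $c'$ and $v$ are incomparable. Hence $(u,c')$ is a job arc, and $U=\{u\}$ by assumption. Moreover $c'$ is incomparable with all of $W$. Every arc from $u$ to $W$ is thus tied to $(u,c')$, and is kept by Lemma \ref{lem-tie}. This proves the claim.

Applying the claim along a chain of covers shows that $u<_S v$ implies $u<_{S'}v$ whenever $u$ and $v$ lie in different runs. Members of one run are comparable in every sequence. So $\Comp(S')=\Comp(S)$, and the dominance is not strict. Finally, covers and twins can be read from the transitive closure in polynomial time.
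\end{proof}

\section{Proof of Proposition \ref{prop-layers}}\label{app-layers}

\begin{proof}
The following problem is NP-complete \citep{Sch}: given Boolean variables and a family of triples of them, decide whether some assignment makes no triple constant. We write $\mathrm{NAE}(a,b,c)$ for the constraint that $a,b,c$ are not all equal.

\medskip\noindent\emph{Step 1: one variable of each kind.}
We first pass to an equivalent system in which each variable has a kind $AB$, $BC$ or $CA$, and each constraint has one variable of each kind. Introduce variables $0_K$ and $1_K$ of each kind $K$. Those of kinds $AB$ and $BC$ are \emph{constants}, required to take the values in their names. The constraints
\[
\mathrm{NAE}(1_{AB},1_{BC},0_{CA}),\qquad \mathrm{NAE}(0_{AB},0_{BC},1_{CA})
\]
force the other two to take their named values as well. If $a,b$ have different kinds and $K$ is the third kind, then $\mathrm{NAE}(a,b,0_K)$ and $\mathrm{NAE}(a,b,1_K)$ together say $a\neq b$. Two such inequalities with a new variable of kind $K$ say $a=b$. Replace each original variable by three equal variables, one of each kind, and write each original constraint using three different kinds.

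Let the new system have variables $\xi_1,\dots,\xi_N$ and $\kappa$ constraints. Split constraint $j$ into two clauses. Clause $j$ says that its variables are not all false, and lists them in the order of kinds $CA,BC,AB$. Clause $\kappa+j$ says that they are not all true, and lists them in the order $AB,BC,CA$. Concatenating the lists gives indices $i_1,\dots,i_{6\kappa}$, with clause $j$ in positions $3j-2$, $3j-1$ and $3j$.

\medskip\noindent\emph{Step 2: the switches.}
For $1\leq r\leq6\kappa$ and $1\leq i\leq N$, take a switch $[r,i]$ of the kind of $\xi_i$. For each $r$, take also a switch $c_r$ of the kind of $\xi_{i_r}$. A switch is \emph{true} if it is directed $A\to B$, $B\to C$ or $C\to A$, and \emph{false} otherwise. If $\xi_i$ is one of the four constants, pin every $[r,i]$ to its value.

Define a partial order $\Pi$ on the switches by
\begin{align*}
[r,i]\leq[r',i'] &\iff r'\geq r+2,\ \text{ or }\ r'\in\{r,r+1\}\text{ and }i\leq i',\\
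c_r\leq c_{r'} &\iff r\leq r',\\
[r,i]\leq c_{r'} &\iff [r,i]\leq[r'',i_{r''}]\text{ for some }r''\leq r'.
\end{align*}
No $c_r$ is below any $[r',i]$. List the switches along a linear extension of $\Pi$.

The pair $[r,i]<[r+1,i]$ is a cover of $\Pi$. So is $[r,i_r]<c_r$, because a switch strictly between them would give $[r,i_r]<[r'',i_{r''}]$ for some $r''\leq r$, which is impossible. The only switch strictly between $c_{3j-2}$ and $c_{3j}$ is $c_{3j-1}$.

\medskip\noindent\emph{Step 3: the devices.}
Consider these requirements on the truth values:
\begin{itemize}
\item[(a)] $[r,i]$ implies $[r+1,i]$, for all $i$ and all $r<6\kappa$;
\item[(b)] $c_r$ implies $[r,i_r]$ if $r\leq3\kappa$, and $[r,i_r]$ implies $c_r$ if $r>3\kappa$;
\item[(c)] $c_{3j-2},c_{3j-1},c_{3j}$ are not all false if $j\leq\kappa$, and not all true if $j>\kappa$.
\end{itemize}
They can be met, together with the pins, exactly when the system of Step 1 is satisfiable. Indeed, a satisfying assignment can be copied to all the switches. Conversely, give $\xi_i$ the value of $[3\kappa,i]$. The pins give the constants their values. A clause $j\leq\kappa$ has a true $c_r$ with $r\leq3\kappa$, so $[r,i_r]$ and then $[3\kappa,i_r]$ are true. A clause $j>\kappa$ has a false $c_r$ with $r>3\kappa$, so $[r,i_r]$ and then $[3\kappa,i_r]$ are false.

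Each single requirement is a \emph{device} of the following form. It concerns a chain $e_1<\dots<e_\ell$, with $\ell\in\{2,3\}$, that contains every switch between $e_1$ and $e_\ell$ in $\Pi$. There are distinct layers $L_0,\dots,L_{\ell-1}$, with $L_\ell=L_0$, such that the requirement fails exactly when every $e_t$ is directed from $L_{t-1}$ to $L_t$. For (a) and (b), this holds because an implication excludes one pair of opposite directions. For (c), the excluded directions are $A\to C\to B\to A$ and $A\to B\to C\to A$, respectively.

Call $(e_1^{L_0},e_\ell^{L_0})$ the \emph{gap} of the device, and call the pairs $(e_t^{L_t},e_{t+1}^{L_t})$, for $1\leq t<\ell$, its \emph{links}. Different devices have different pairs $(e_1,e_\ell)$, and none of these is $(c_r,c_{r+1})$. Hence no link is a gap.

\medskip\noindent\emph{Step 4: the layers.}
Put $e^L\prec_L f^L$ if $e<f$ in $\Pi$ and $(e^L,f^L)$ is not a gap. This relation is transitive, because no switch strictly between $e_1$ and $e_\ell$ has an end in $L_0$. In each layer, the ends of the $[r,i]$ form two chains, one for each parity of $r$. The ends of the $c_r$ form one chain in $B$ and one in $C$, since the gaps of (c) lie in $A$. In $A$ they form two chains, given by $r\equiv0$ and $r\equiv1\pmod 3$. We have built a three-layer instance in polynomial time.

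\medskip\noindent\emph{Step 5: the solutions.}
Let $\gamma$ obey the pins. Every arc of $D_\gamma$ stays within a switch or rises strictly in $\Pi$. A path of positive length from $e^L$ to $f^L$ cannot stay within one switch, so $e<f$. Thus $\gamma$ fails to be a solution exactly when some path leads from the first member of a gap to the second. Such a path visits only ends of the switches $e_1,\dots,e_\ell$ of that device. The only arcs among these ends are the $\ell$ switches and the $\ell-1$ links. Ignoring directions, they form a single path from $e_1^{L_0}$ to $e_\ell^{L_0}$. It is a directed path exactly when the requirement of the device fails. So $\gamma$ is a solution exactly when (a)--(c) hold, and Step 3 completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{app-main}

A strictly dominating sequence can be verified by Lemma \ref{lem-dom}, so the problem is in coNP. Fix $m\geq21$ and a three-layer instance with at least one switch. We construct, in polynomial time, a sequence $S$ for a complete shop that is irreducible exactly when the instance has no solution.

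\subsection{A shop on eighteen machines}

We begin with a shop $V$ that is not complete. Each of its operations receives a \emph{level} and a \emph{time}. Both are labels used in the proof, and are unrelated to processing times.

\medskip\noindent\emph{Machines.}
Each of the ten chains has a machine, called its \emph{track}. Each layer has a machine called its \emph{ruler}. There are two \emph{source} machines, one serving $A$ and one serving both $B$ and $C$. There are two \emph{sink} machines, one serving both $A$ and $B$ and one serving $C$. The last machine is the \emph{hinge}. An operation has level $0$ on a source, $1$ on a ruler, $2$ on a track or the hinge, and $3$ on a sink.

\medskip\noindent\emph{Ports.}
The following operations are called \emph{ports}. Each is \emph{owned} by an end of a switch and lies on the track of that end's chain.
\begin{itemize}
\item Each end is itself a port, and owns itself. The two ends of a switch form a job.
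\item For each pair $u\prec_L v$ in different chains, there is a \emph{connector} job with two ports: an \emph{exit} owned by $u$ and an \emph{entrance} owned by $v$.
\item Each switch $e$ pinned from $L$ to $L'$ has a \emph{guard}. If $e$ has kind $AB$, the guard is owned by $e^{L'}$ and its \emph{host} is $L$. If $e$ has kind $BC$, the guard is owned by $e^L$ and its host is $L'$. The job of the guard is specified below.
\end{itemize}

\noindent\emph{Times and pads.}
Go through the list of switches and hand out the times $3,6,9,\dots$ consecutively. For a switch $e$, first give one time to each entrance owned by its ends. Next, if $e$ is not pinned, give one common time to its two ends. If it is pinned from $L$ to $L'$, give three successive times to $e^L$, its guard and $e^{L'}$. Then give one time to each exit owned by its ends. Let $T$ be the last time handed out, plus $2$.

A port with time $t$ is flanked on its track by two further operations, its \emph{pads}, with times $t-1$ and $t+1$ and with the same owner as the port. The hinge has two operations: $y$ with time $1$, and $x$ with time $T$.

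\medskip\noindent\emph{Frame jobs.}
The \emph{frame times} of a layer $L$ are $1$, $T$, the times of the pads on the tracks of $L$, and the times of the guards hosted by $L$. For each frame time $t$ there is a \emph{frame job}. It has operations $p^L_t$, $q^L_t$ and $s^L_t$ with time $t$ on the source, the ruler and the sink of $L$, respectively. The pad or guard that gave rise to $t$ belongs to this job as its \emph{middle operation}. The frame jobs of $B$ at times $1$ and $T$ have middle operations $y$ and $x$. Those of $A$ and $C$ at times $1$ and $T$ have none.

\medskip\noindent\emph{Boundary operations.}
Each layer also has an operation $s^L_0$ with time $0$ on its sink, and an operation $p^L_\infty$ with time $T+1$ on its source. For $L\in\{A,C\}$, these two operations form one job. For $L=B$, each is a job by itself.

\medskip
The \emph{block} $V_L$ consists of the operations on the tracks of $L$ and all the operations $p^L_\cdot$, $q^L_\cdot$ and $s^L_\cdot$. Thus $V$ is the disjoint union of the five \emph{parts}
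\begin{equation}\label{parts}
V_A,\quad\{x\},\quad V_B,\quad\{y\},\quad V_C.
\end{equation}
A guard is not in the block of its host. In particular, the time of a port in $V_L$ is never a frame time of $L$.

\medskip\noindent\emph{The forward orientation.}
Let $\gamma$ be any orientation of the switches that obeys the pins. Define an orientation $F_\gamma$ of the conflict graph of $V$ as follows. Each machine serves its operations in order of time. Equal times occur only on the shared source and the shared sink, and there we use the order $A,B,C$. A frame job has the route $p^L_t$, $q^L_t$, middle operation (if any), $s^L_t$. Connectors go from exit to entrance, and switches follow $\gamma$. Finally, there are two \emph{return arcs}, $s^A_0\to p^A_\infty$ and $s^C_0\to p^C_\infty$.

Let $<_L$ be the transitive closure of the arcs of $F_\gamma$ with both endpoints in $V_L$. It does not depend on $\gamma$.

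\begin{lemma}\label{lem-forward}
\leavevmode
\begin{itemize}
\item[i)] Time does not decrease along any arc of $F_\gamma$, and level decreases only along the return arcs. No path of length two or more contains a return arc. The orientation $F_\gamma$ is acyclic.
\item[ii)] If $u,v\in V_L$, and $u$ has a smaller time and a higher level than $v$, then $u$ and $v$ are incomparable under $<_L$ unless they form a return arc.
\item[iii)] Let $t$ be a frame time of $L$ and let $v\in V_L$. If $v$ has time at least $t$, then $p^L_t\leq_L v$, and also $q^L_t\leq_L v$ if $v$ has positive level. If $v$ has time at most $t$, then $v\leq_L s^L_t$.
\item[iv)] On the ends in $L$, the orders $<_L$ and $\prec_L$ coincide.
\end{itemize}
\end{lemma}

\begin{proof}
i) The first sentence follows from the construction. For connectors it uses the compatibility of $\prec_L$ with the list, and for pinned switches it uses that $\gamma$ obeys the pins. The tail of a return arc is first on its machine and in its job, and the head is last on its machine and in its job. This gives the second sentence. A cycle would therefore have constant time and level. The arcs that preserve both are the unpinned switches and the arcs between equal times on a shared machine. No two of them meet, so there is no cycle.

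ii) This follows from i).

iii) For boundary operations and operations in frame jobs of $L$, use the machine orders and the routes. A port lies between its two pads, and its time is not $t$, so the claim for ports follows from the claim for pads.

iv) Let $u\prec_L v$. If $u,v$ share a track, then $u$ has the smaller time and $u<_L v$. Otherwise their connector gives a path from $u$ through the exit and the entrance to $v$. Conversely, a path within $V_L$ between two ends stays at level $2$, so it uses only track arcs and connector arcs. Along each of these, the owner stays the same or rises in $\prec_L$.
\end{proof}

\subsection{The sequence}

\emph{On $V$.}
Inside $V_A$ and $V_C$, the sequence $S$ agrees with the forward orientation. Inside $V_B$, it is the reverse of the forward orientation. Every edge between two parts is directed from the earlier to the later part in \eqref{parts}.

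\medskip\noindent\emph{The missing operations.}
Put $\mu=m-3\geq18$. Number the machines of $V$, together with $\mu-18$ unused machines, from $1$ to $\mu$, beginning as follows.
\begin{center}
\begin{tabular}{ccccc}
\toprule
$1$&$2$&$3$&$4$&$5$\\
\midrule
source of $A$&source of $B,C$&sink of $C$&hinge&sink of $A,B$\\
\bottomrule
\end{tabular}
\end{center}
Add three machines $0$, $\alpha$ and $\omega$. Number the jobs of $V$ from $3$ to $n-2$, and add four \emph{new jobs} $1$, $2$, $n-1$ and $n$. Let $Z$ consist of all pairs of a job and a machine that are not in $V$. Then $V\cup Z$ is a complete shop on $m$ machines, of polynomial size.

Direct every edge between $V$ and $Z$ towards $Z$. Inside $Z$, use the following routes, skipping the operations that lie in $V$.
\begin{center}
\begin{tabular}{ll}
\toprule
Jobs&Route\\
\midrule
$1,2$&$0,1,\dots,\mu,\alpha,\omega$\\
$3,\dots,n-1$&$\alpha,0,1,\dots,\mu,\omega$\\
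$n$&$\omega,\alpha,0,1,\dots,\mu$\\
\bottomrule
\end{tabular}
\end{center}
Each machine serves its operations in $Z$ by increasing job number, except that $z^*=(n,\omega)$ comes first on $\omega$. No arc enters $z^*$, and the job number does not decrease along any arc of $Z\setminus\{z^*\}$. So $S$ is acyclic on $Z$. It is acyclic on each part by Lemma \ref{lem-forward}, and hence it is a sequence.

A path of $S$ never returns to a part that it has left, and never leaves $Z$. So $<_S$ restricts to $<_A$ on $V_A$, to the reverse of $<_B$ on $V_B$, and to $<_C$ on $V_C$. The covers of these restrictions are the covers of $S$ inside the blocks. The routes in $Z$ give two further facts.
\begin{itemize}
\item[(Z1)] The operation $(1,\alpha)$ is above all of $V$, and below every operation of $Z\setminus\{z^*\}$ with job number at least $3$.
\item[(Z2)] For $v\in V$ and $0\leq k\leq\mu$, we have $v<_S(1,k)$ if and only if $v\leq_S v'$ for some $v'\in V$ on a machine numbered at most $k$.
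\end{itemize}
Write $g=s^B_T$ and $h=p^B_1$.

\begin{lemma}\label{lem-parts}
Two operations in different parts are incomparable in $S$ exactly in the following cases:
\begin{itemize}
\item[i)] one of them is $p^A_\infty$ or $s^C_0$;
\item[ii)] one is $p^B_\infty$ and the other is in $V_A\cup\{x\}$, or one is $s^B_0$ and the other is in $\{y\}\cup V_C$;
\item[iii)] one is $x$ and the other is in $V_A$, or one is $y$ and the other is in $V_C$.
\end{itemize}
Every cover between different parts is one of $(s^A_T,g)$, $(x,g)$, $(h,y)$ and $(h,p^C_1)$.
\end{lemma}

\begin{proof}
Within $V$, no arc of $S$ leaves $p^A_\infty$, $s^B_0$ or $y$, and no arc enters $s^C_0$, $p^B_\infty$ or $x$. So the listed pairs are incomparable. The four pairs in the last sentence of the lemma are arcs of $S$. Together with Lemma \ref{lem-forward} iii), they give $g<_S h$ and, elementwise,
\begin{gather*}
V_A\setminus\{p^A_\infty\}\ \leq_S\ s^A_T\ <_S\ g\ \leq_S\ V_B\setminus\{p^B_\infty\},\qquad x<_S g,\\
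V_B\setminus\{s^B_0\}\ \leq_S\ h\ <_S\ p^C_1\ \leq_S\ V_C\setminus\{s^C_0\},\qquad h<_S y.
\end{gather*}
Every pair from different parts that is not listed is therefore joined by a path through one of the four arcs. This proves both assertions.
\end{proof}

\subsection{Two implication classes}

\begin{lemma}\label{lem-classes}
There are implication classes $K_B$ and $K$ of $S$ such that $K_B$ contains every cover inside $V_B$ and $K$ contains every other cover.
\end{lemma}

\begin{proof}
Write $\sim$ for a tie.

\medskip\noindent\emph{Step 1: one class for each block.}
Fix $L$ and omit the superscript. Reversing a block preserves the ties inside it, so we may work with $<_L$. Unless another reason is given, the incomparabilities in this step come from Lemma \ref{lem-forward} ii).

Let $t$ be a frame time. Let $p'$ be any source operation of $V_L$ later than $p_t$, and $s'$ any sink operation of $V_L$ earlier than $s_t$. The boundary operations ensure that both exist. For operations $v\neq p_t$ and $u\neq s_t$ of $V_L$ in the frame job at time $t$,
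\[
(p_t,v)\sim(p_t,p'),\qquad (u,s_t)\sim(s',s_t).
\]
The arc $(p_t,s_t)$ occurs in both families, so for fixed $t$ all these arcs lie in one class. For frame times $t<t'$,
\[
(q_t,s_t)\sim(q_t,q_{t'})\sim(p_{t'},q_{t'}).
\]
So this class does not depend on $t$. Call it $K_L$. It contains all machine arcs of the block on its source, ruler and sink. It also contains all arcs of the block in frame jobs: the only ones not yet treated are $(q_t,w)$ for a pad $w$, and $(q_t,w)\sim(q_t,q_T)$.

A cover on a track joins consecutive operations, so one of them is a pad $w$, say with time $t$. If the cover is $(w,v)$, it is tied to $(w,s_t)$. If it is $(u,w)$, it is tied to $(p_t,w)$. The same ties put every track arc at a pad in $K_L$.

Next let a connector arc $(a,b)$ be a cover, and let $w$ be the pad just after $a$. Then $w\not<_L b$ because $(a,b)$ is a cover, and $b\not<_L w$ because $b$ has the larger time. So $(a,b)\sim(a,w)$. Finally, a return arc $(s_0,p_\infty)$ is tied to $(s_0,s_1)$. Thus $K_L$ contains every cover inside $V_L$.

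\medskip\noindent\emph{Step 2: covers between parts.}
By Lemma \ref{lem-parts},
\begin{gather*}
(s^A_T,g)\sim(x,g)\sim(s^A_0,g)\sim(s^A_0,p^A_\infty),\\
(h,p^C_1)\sim(h,y)\sim(h,p^C_\infty)\sim(s^C_0,p^C_\infty).
\end{gather*}
So every cover between parts lies in $K_A$ or $K_C$.

\medskip\noindent\emph{Step 3: one class inside $Z$.}
For $j<n$, everything above $(j,\omega)$ lies on $\omega$. Everything above $z^*$ lies on $\omega$ or in job $n$. Recall also that job numbers do not decrease in $Z\setminus\{z^*\}$. Hence, for $j<n$ and $k\neq\omega$, the following ties hold whenever the operations are in $Z$:
\begin{align*}
\big(z^*,(n,k)\big)&\sim\big(z^*,(j,\omega)\big),\\
\big((j,k),(j,\omega)\big)&\sim\big(z^*,(j,\omega)\big),\\
\big((j',\omega),(j,\omega)\big)&\sim\big((j,\alpha),(j,\omega)\big)&&\text{for }j'<j,\\
\big((j,k),(j',k)\big)&\sim\big((j,k),(j,\omega)\big)&&\text{for }j'>j.
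\end{align*}
So one class $K$ contains all machine arcs inside $Z$ and all job arcs inside $Z$ that meet $\omega$.

Consider a remaining job arc $((j,k),(j,k'))$, with $k,k'\neq\omega$. Apart from $\omega$, the jobs in the group $\{1,2\}$ follow a common route, and so do those in the group $\{3,\dots,n\}$. A path between two operations of one group that are not on $\omega$ stays in the group, avoids $\omega$, and never moves backwards along this route. Choose a new job $j'\neq j$ in the group of $j$. Our arc is tied to $((j,k),(j',k))$ if $j'>j$, and to $((j',k'),(j,k'))$ if $j'<j$. Thus $K$ contains every arc inside $Z$.

\medskip\noindent\emph{Step 4: arcs from $V$ to $Z$.}
By (Z1), no job arc from $V$ to $Z$ is a cover. A cover from $V$ to $Z$ is therefore of the form $(v,(1,k))$ with $1\leq k\leq\mu$. Since it is a cover, $v$ is incomparable with $(1,k-1)$. So it is tied to $((1,k-1),(1,k))$ and lies in $K$.

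By (Z2), the operation $(1,0)$ is incomparable with all of $V$. By (Z2) and the monotonicity of levels inside $V_A$ and $V_C$, the operation $q^A_1$ is incomparable with $(1,1)$, and $q^C_1$ is incomparable with $(1,2)$. Therefore
\begin{gather*}
(p^A_1,q^A_1)\sim\big(p^A_1,(1,1)\big)\sim\big((1,0),(1,1)\big),\\
(p^C_1,q^C_1)\sim\big(p^C_1,(1,2)\big)\sim\big((1,0),(1,2)\big).
\end{gather*}
This gives $K_A=K=K_C$.
\end{proof}

\subsection{From a dominating sequence to a solution}

Let $S'$ strictly dominate $S$. By Lemma \ref{lem-tie}, and after reversing $S'$ if necessary, we may assume that $S'$ keeps $K$. If it also kept $K_B$, it would keep every cover and would equal $S$. So it reverses $K_B$, and $<_{S'}$ contains $<_L$ for each of the three layers. Since $S'$ creates no new comparable pair,
\begin{equation}\label{restrict}
<_{S'}\text{ restricted to }V_L\text{ equals }<_L\qquad(L=A,B,C).
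\end{equation}
Let $\gamma$ direct the switches as $S'$ does. By Lemma \ref{lem-forward} iv), every path of $D_\gamma$ is increasing in $<_{S'}$. If such a path leads from $u$ to $v$ in the same layer $L$, then $u<_L v$ by \eqref{restrict}, and so $u\prec_L v$.

It remains to check the pins. Let $e$ be pinned from $L$ to $L'$, and let its guard $d$ have time $t$. Then $e^L$ has time $t-3$ and $e^{L'}$ has time $t+3$. Suppose that $e^{L'}<_{S'}e^L$.

If $e$ has kind $AB$, then $d$ lies in $V_{L'}$ and shares a job with $p^L_t$. By Lemma \ref{lem-parts}, $d$ is incomparable with $p^L_\infty$ in $S$, and hence in $S'$. Since $p^L_t<_{S'}p^L_\infty$, the guard cannot precede $p^L_t$. Therefore
\[
p^L_t<_{S'}d<_{S'}e^{L'}<_{S'}e^L.
\]
By \eqref{restrict}, $p^L_t<_L e^L$. This is impossible, because $e^L$ has the smaller time.

If $e$ has kind $BC$, then $d$ lies in $V_L$ and shares a job with $s^{L'}_t$. By Lemma \ref{lem-parts}, $d$ is incomparable with $s^{L'}_0$. Since $s^{L'}_0<_{S'}s^{L'}_t$, the guard cannot follow $s^{L'}_t$. Therefore
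\[
e^{L'}<_{S'}e^L<_{S'}d<_{S'}s^{L'}_t.
\]
By \eqref{restrict}, $e^{L'}<_{L'}s^{L'}_t$. This is impossible, because $e^{L'}$ has the larger time.

So $\gamma$ obeys the pins and is a solution.

\subsection{From a solution to a dominating sequence}

Let $\gamma$ be a solution. Let $S'$ agree with $F_\gamma$ on $V$, and with $S$ on every edge that meets $Z$. By Lemma \ref{lem-forward} i), $S'$ is a sequence. Its order on $V$ is that of $F_\gamma$, and its order on $Z$ is that of $S$. We show that every other pair comparable in $S'$ is also comparable in $S$.

\medskip\noindent\emph{Step 1: pairs in one block.}
Consider a path of $F_\gamma$ from $u$ to $v$, with $u,v\in V_L$ distinct. We show that $u<_L v$. This is clear if the path is a return arc, so assume that neither time nor level decreases along it. We have $u\neq p^L_\infty$ and $v\neq s^L_0$, since these are the unique latest and earliest operations of $V_L$. If $u$ has level $0$ or $1$, or $v$ has level $3$, then Lemma \ref{lem-forward} iii) gives $u<_L v$.

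Otherwise the whole path has level $2$. No edge joins a track to the hinge, and a frame job has at most one operation of level $2$. So the path consists of track arcs, connector arcs and switches. If it uses no switch, it stays in $V_L$ and we are done. If it does, let $a$ be the tail of its first switch and $b$ the head of its last. Both are ends in $L$, with $u\leq_L a$ and $b\leq_L v$. Between successive switches the path stays in one block, so by Lemma \ref{lem-forward} iv) it yields a path from $a$ to $b$ in $D_\gamma$. Since $\gamma$ is a solution, $a\prec_L b$. Hence $u<_L v$.

\medskip\noindent\emph{Step 2: pairs in different parts.}
In $F_\gamma$, apart from the return arcs, a source operation is entered only along its machine, and a sink operation is left only along its machine. A ruler operation is entered only from its own ruler or from a source. Moreover $h$ is first on machine $2$ and $g$ is last on machine $5$. This gives the following table.
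\begin{center}
\begin{tabular}{cl}
\toprule
Operation&Can be comparable in $F_\gamma$ only with\\
\midrule
$p^A_\infty$&$s^A_0$ and operations on machine $1$\\
$s^C_0$&$p^C_\infty$ and operations on machine $3$\\
$p^B_\infty$&operations on machine $2$\\
$s^B_0$&operations on machine $5$\\
$x$&$y$, $g$, and operations on machine $2$ or the ruler of $B$\\
$y$&$x$, $h$, $q^B_1$, and operations on machine $5$\\
\bottomrule
\end{tabular}
\end{center}
The operations of $V$ on machines $1$, $3$, $2$ and $5$ lie in $V_A$, $V_C$, $V_B\cup V_C$ and $V_A\cup V_B$, respectively. So every pair listed in Lemma \ref{lem-parts} is incomparable in $S'$. All other pairs from different parts are comparable in $S$.

\medskip\noindent\emph{Step 3: pairs between $V$ and $Z$.}
Consider a path of $S'$ from $v\in V$ to $z\in Z$, and let $(v',z')$ be the arc on which it enters $Z$. It suffices to show that $v<_S z'$. No arc enters $z^*$, so (Z1) gives this if $z'$ has job number at least $3$. Otherwise $v'$ and $z'$ share a machine $k$, and $(1,k)\leq_S z'$. By (Z2), it suffices to find an operation of $V$ that is weakly above $v$ in $S$ and lies on a machine numbered at most $k$.

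If $k=1$, then $v$ lies on machine $1$, or $v=s^A_0<_S p^A_\infty$. If $k=2$, then $v$ lies on machine $2$, or $v=s^C_0<_S p^C_\infty$. Now let $k\geq3$. By Lemmas \ref{lem-forward} iii) and \ref{lem-parts}, the operation $s^C_T$ on machine $3$ is weakly above every operation of $V$ except
\[
p^A_\infty,\quad p^C_\infty,\quad y,\quad s^B_0.
\]
These four lie on machines $1$, $2$, $4$ and $5$. The table in Step 2 shows that $k\geq4$ if $v=y$ (the operation $h$ precedes $y$), and that $k=5$ if $v=s^B_0$. So in the four exceptional cases $v$ itself is the required operation.

\medskip\noindent\emph{Step 4: strictness.}
By Steps 1--3 and Lemma \ref{lem-dom}, $S'$ dominates $S$. The operations $q^A_1$, $q^B_1$ and $q^C_1$ form a chain in $S$ by Lemma \ref{lem-parts}. They are pairwise incomparable in $S'$, because no path of $F_\gamma$ leads from one ruler to another. With processing time $1$ for these three and $0$ for all others, $S$ has makespan $3$ and $S'$ has makespan $1$.

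\medskip
Thus $S$ is irreducible exactly when the three-layer instance has no solution. By Proposition \ref{prop-layers}, Irreducibility$(m)$ is coNP-hard, and by Lemma \ref{lem-classes} the covers of $S$ lie in at most two implication classes. \qed

\end{document}
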